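\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\zt}{\zeta}
\newcommand{\te}{\theta}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\om}{\omega}
\newcommand{\ta}{\tau}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\N}{{\mathbf{N}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\ov}[1]{{\overline{#1}}}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[A Jewett-Krieger theorem]{A Jewett-Krieger theorem
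 for irrational rotation algebras and other simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $A$ be an infinite dimensional simple separable unital C*-algebra
with a unique tracial state and strict comparison,
and let $\af$ be a strongly outer action of a countably infinite
amenable group on $A.$
We determine the measurable systems which are modeled by
cocycle perturbations of $\af$ having only one invariant state.
They are exactly the ergodic actions which are cocycle conjugate
to the weak extension of $\af.$

In particular, every ergodic outer action of such a group
on the hyperfinite II$_1$ factor has a strictly ergodic model
on the Jiang-Su algebra, on every UHF algebra,
and on every irrational rotation algebra.
For an algebra with tracial rank zero and a unique tracial state,
an automorphism has the tracial Rokhlin property if and only if
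one of its inner perturbations is strictly ergodic.
A simple AH algebra shows that strict comparison cannot be omitted.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{Sec:Intro}

The transformations of the torus which carry Furstenberg's name
come from his study of strict ergodicity~\cite{Fr}.
A homeomorphism is strictly ergodic if it has only one invariant
probability measure and this measure has full support.
Jewett~\cite{Jw} and Krieger~\cite{Kr} later showed that this
condition places no restriction, other than ergodicity,
on the underlying measurable system:
every ergodic transformation of a nonatomic Lebesgue space
is isomorphic to a strictly ergodic homeomorphism of the Cantor set.
See~\cite{Ws} for relative versions and actions of other groups,
and~\cite{BCL} for models on manifolds.

Osaka and Phillips~\cite{OP} carried Furstenberg's transformations
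over to the irrational rotation algebras $A_{\te}.$
Their main tool concerns a simple unital C*-algebra $A$
with tracial rank zero and a unique tracial state $\ta.$
They proved that $\af \in \Aut (A)$ has the tracial Rokhlin property
of~\cite{OP1} exactly when its extension $\ov{\af}$
to the factor $\pi_{\ta} (A)''$ is aperiodic.
Much has since been learned about the relation between $\af$ and $\ov{\af}.$
See, for example, \cite{Ln} and~\cite{Mt} for the Rokhlin property
and the tracial rank of the crossed product,
and \cite{MS} and~\cite{Ga} for absorption of the Jiang-Su algebra.
Those results concern properties which do not change when $\af$
is replaced by $\Ad (u) \circ \af.$
Ergodicity, entropy, and the set of invariant states do change.
They have been studied for particular automorphisms,
such as free shifts~\cite{AD} and skew products on $A_{\te}$~\cite{DFGR}.
Here one must remember that a unique tracial state is far from being
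a unique invariant state.
The shift on $\bigotimes_{\Z} M_2,$ for instance,
fixes every homogeneous product state.

In this paper, we prove a Jewett-Krieger theorem in which
the C*-algebra, and even the cocycle conjugacy class of the action on it,
are prescribed in advance.
Let $A$ be an infinite dimensional simple separable unital C*-algebra
with a unique tracial state and strict comparison,
and let $\af$ be a strongly outer action on $A$
of a countably infinite amenable group.
We show that every ergodic action which is cocycle conjugate to $\ov{\af}$
is {\emph{conjugate}} to the weak extension of a strictly ergodic
cocycle perturbation of $\af$ (Theorem~\ref{Main}).
The cocycle can be taken arbitrarily close to $1$ in norm
on a given finite set.
Neither nuclearity nor exactness is assumed.

When $\pi_{\ta} (A)''$ is the hyperfinite II$_1$ factor $R,$
the condition on cocycle conjugacy holds for all outer actions,
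by the theorems of Connes~\cite{Cn1} and Ocneanu~\cite{Oc}.
Thus the small inner perturbations of a single fully irrational
Furstenberg transformation on $A_{\te}$ include strictly ergodic models
of all ergodic automorphisms of $R$ (Corollary~\ref{Furst}).
We also find that the tracial Rokhlin property, in the setting
of~\cite{OP}, is the same thing as strict ergodicity up to inner
perturbation (Theorem~\ref{TRP}).
The comparison hypothesis is a form of Blackadar's Second Fundamental
Comparability Question, and the theorem is false without it
(Theorem~\ref{Fail}).

The closest earlier result we know is due to Marrakchi and Vaes~\cite{MV},
who obtain ergodic cocycle perturbations of outer actions of amenable groups
on II$_1$ factors.
That is a statement about normal states.
Our main task is to remove the invariant states which are not normal,
without changing the measurable system.
Several of the devices we use are borrowed.
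The convexity argument in Lemma~\ref{Cutoff} is modeled on the construction
of quasicentral approximate identities~\cite{Ar}.
Normalized sums of orthogonal translates are used as in
\cite{Ks2} and~\cite{Sz}.
Theorem~\ref{Lift} is an analog of the fact that measurable cocycles
are cohomologous to continuous ones~\cite{Rd},
and its proof is a one sided form of the intertwining argument of~\cite{EK}.

We should also say what is not done here.
The perturbing unitaries are not smooth in any sense that we can control.
We do not treat factors of type~III or algebras with more than one
tracial state.
Since cocycle perturbation does not change the crossed product,
we obtain no new regularity properties of crossed products,
and nothing on the Rokhlin property itself.

Section~\ref{Sec:Prelim} fixes the terminology.
In Section~\ref{Sec:Sing}, we show that an outer action whose weak extension
is ergodic can be made strictly ergodic by conjugating with a unitary
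of the weak closure.
In Section~\ref{Sec:Coc}, we move cocycles from the weak closure
into the C*-algebra, and prove the main theorem.
Section~\ref{Sec:App} has the applications to the tracial Rokhlin property
and to Furstenberg transformations,
and Section~\ref{Sec:Fail} has the counterexample.

\section{Strictly ergodic actions}\label{Sec:Prelim}

All groups are countable and discrete.
Let $\af$ be an action of $G$ on a unital C*-algebra $A.$
An {\emph{$\af$-cocycle}} is a family $u = (u_g)_{g \in G}$ of unitaries in $A$
such that $u_{g h} = u_g \af_g (u_h)$ for $g, h \in G.$
It gives the action $\af^u_g = \Ad (u_g) \circ \af_g.$
If $u$ is the coboundary $u_g = w \af_g (w^*)$ of a unitary $w,$ then
$\af^u_g = \Ad (w) \circ \af_g \circ \Ad (w^*).$
An action is {\emph{cocycle conjugate}} to $\af$ if it is conjugate
to some $\af^u.$
We call $\af$ {\emph{outer}} if $\af_g$ is outer for all $g \neq 1.$
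The same terms are used for von Neumann algebras,
on which an action is {\emph{ergodic}} if it fixes only the scalars.

Suppose that $A$ is simple and infinite dimensional,
and has a unique tracial state $\ta.$
We regard $A$ as a subalgebra of the II$_1$ factor $M = \pi_{\ta} (A)'',$
and write $\| a \|_2 = \ta (a^* a)^{1/2}$ for $a \in M.$
The unitary group of $M$ is complete in this norm.
Every action $\af$ on $A$ preserves $\ta,$ and so has a
{\emph{weak extension}} $\ov{\af}$ to $M.$
We call $\af$ {\emph{strongly outer}} if $\ov{\af}$ is outer.

\begin{dfn}\label{DfnComp}
Let $A$ and $\ta$ be as above.
For $a \in A_+$ set $d_{\ta} (a) = \lim_{n \to \infty} \ta (a^{1/n}).$
We say that $A$ has {\emph{strict comparison}} if whenever $a, b \in A_+$
satisfy $d_{\ta} (a) < d_{\ta} (b),$
there are $r_n \in A$ with $r_n^* b r_n \to a.$
\end{dfn}

In this case, for every $\ep > 0$ there is $v \in A$ with
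$v^* v = (a - \ep)_+$ and $v v^* \in \ov{b A b}.$
(See Proposition~2.4 of~\cite{Rr1}.)
We will not need comparison in matrix algebras over $A.$

\begin{dfn}\label{DfnSE}
An action on a unital C*-algebra is {\emph{strictly ergodic}} if it has
exactly one invariant state and this state is faithful.
\end{dfn}

For the algebras above, this means that $\ta$ is the only invariant state.
It implies that $\ov{\af}$ is ergodic.
Indeed, a nonzero invariant projection $p \in M$ gives the invariant state
$a \mapsto \ta (p a) / \ta (p),$ which is equal to $\ta$ only if $p = 1.$

For a subgroup $H \subset G,$ a nonempty finite set $F \subset G,$
and $x \in A,$ define
\[
| x |_{\af, H}
 = \sup \{ | \ph (x) | \colon
       {\mbox{$\ph$ is an $\af |_H$-invariant state on $A$}} \}
\]
and
\[
E^{\af}_F (x) = \frac{1}{| F |} \sum_{g \in F} \af_g (x).
\]
The following lemma is standard.

\begin{lem}\label{Avg}
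Let $H$ be amenable, and let $(F_n)$ be a right F{\o}lner sequence in $H.$
Let $x \in A$ be selfadjoint.
Then $| x |_{\af, H} \leq \| E^{\af}_F (x) \|$ for every nonempty finite set
$F \subset H,$ and
$\lim_{n \to \infty} \| E^{\af}_{F_n} (x) \| = | x |_{\af, H}.$
\end{lem}

\begin{proof}
An invariant state has the same value at $x$ and at $E^{\af}_F (x),$
which gives the inequality.
Choose states $\ph_n$ with
$| \ph_n (E^{\af}_{F_n} (x)) | = \| E^{\af}_{F_n} (x) \|.$
Every weak* cluster point of $(\ph_n \circ E^{\af}_{F_n})$ is invariant,
so $\limsup_{n} \| E^{\af}_{F_n} (x) \| \leq | x |_{\af, H}.$
\end{proof}

In particular, the ergodic averages of a strictly ergodic action of an
amenable group converge in norm.
Such an action has no invariant hereditary subalgebras except $0$ and $A,$
since suitable averages of a nonzero positive element are invertible.

\section{Removing the singular invariant states}\label{Sec:Sing}

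Throughout this section, $A$ is an infinite dimensional simple separable
unital C*-algebra with a unique tracial state $\ta,$
and $M = \pi_{\ta} (A)''.$

The idea is as follows.
Suppose that $\ov{\af}$ is ergodic and $\ta (x) = 0.$
We first find a nearly invariant positive contraction $e,$
of trace nearly $1,$ such that all invariant states are small on $e x.$
We then rotate $1 - e$ into a part of the algebra on which $x$ compresses
to zero, and which no invariant state sees.
The rotation is nearly invariant in norm and is close to $1$ in trace norm.

\begin{lem}\label{Cutoff}
Let $\af$ be an action of $G$ on $A,$ and let $H \subset G$ be a subgroup
such that $\ov{\af} |_H$ is ergodic.
Let $x \in A$ satisfy $\ta (x) = 0,$ let $K \subset G$ be finite,
and let $\dt > 0.$
Then there is $e \in A$ with $0 \leq e \leq 1$ such that:
\begin{itemize}
\item[(1)] $\ta (1 - e) < \dt.$
\item[(2)] $\| \af_g (e) - e \| < \dt$ for $g \in K.$
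\item[(3)] $\| e x - x e \| < \dt.$
\item[(4)] $| e x |_{\af, H} < \dt.$
\end{itemize}
\end{lem}

\begin{proof}
Let $J$ be the closed linear span of the elements $\af_h (y) - y,$
for $h \in H$ and $y \in A.$
The dual of the Banach space $A / J$ is the space of $\af |_H$-invariant
bounded linear functionals on $A,$ and $| y |_{\af, H} \leq \| y + J \|$
for $y \in A.$
Define an affine map
$\Phi \colon A \to \C \oplus A^K \oplus A \oplus A / J$ by
\[
\Phi (e) = \big( \ta (1 - e), \,\, (\af_g (e) - e)_{g \in K}, \,\,
     e x - x e, \,\, e x + J \big).
\]

Let $z \in A^{**}$ be the central projection for which $\pi_{\ta}$
identifies $z A^{**}$ with $M.$
Since $\ta$ is invariant, $\af_g^{**} (z) = z$ for all $g \in G.$
By the Kaplansky Density Theorem, there is a net $(e_i)$ of positive
contractions in $A$ which converges to $z$ in the weak* topology.
We claim that $\Phi (e_i) \to 0$ weakly.
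For the first three coordinates, this holds because $\ta (z) = 1$
and $z$ is invariant and central.
For the last one, let $\ps$ be an $\af |_H$-invariant bounded linear
functional on $A.$
Then $\ps (e_i x) \to \ps (z x) = \ps_0 (x),$ where $\ps_0$ is the normal
functional on $M$ obtained by restricting $\ps$ to $z A^{**}.$
It is invariant under $\ov{\af} |_H.$
The $\| \cdot \|_2$-closed convex hull of the $H$-orbit of $x$
is a bounded subset of $M,$ and $\ps_0$ and $\ta$ are constant on it.
Its unique element of least trace norm is fixed by $H,$
and is therefore $\ta (x) \cdot 1 = 0.$
So $\ps_0 (x) = 0,$ which proves the claim.

A convex set has the same weak and norm closures.
So there is a convex combination $e$ of the $e_i$ such that every coordinate
of $\Phi (e)$ has norm less than $\dt.$
\end{proof}

The next lemma combines three known facts.
The pure states of an infinite dimensional simple unital C*-algebra are
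weak* dense in its state space (11.2.4 of~\cite{Dx}).
If $\rho$ is a pure state, there is a net of positive elements $b_i$ of norm~$1$
with $\| b_i (y - \rho (y)) b_i \| \to 0$ for all $y$
(Proposition~2.2 of~\cite{AAP}).
Finally, if $\gm$ is an outer automorphism of a simple C*-algebra,
$D$ is a nonzero hereditary subalgebra, and $y$ is any element of the algebra,
then
\[
\inf \{ \| c y \gm (c) \| \colon c \in D_+, \, \| c \| = 1 \} = 0.
\]
This is Kishimoto's Lemma~1.1 in~\cite{Ks1}.

\begin{lem}\label{Excise}
Let $\af$ be an outer action of $G$ on $A.$
Let $Y \subset A$ and $K \subset G$ be finite, and let $\dt > 0.$
Then there is $c \in A_+$ with $\| c \| = 1$ such that
\[
\| c (y - \ta (y)) c \| < \dt \andeqn \| c y \af_g (c) \| < \dt
\]
for all $y \in Y$ and $g \in K \setminus \{ 1 \}.$
\end{lem}

\begin{proof}
Let $b \in A_+$ have norm~$1,$ and let $0 < \eta < 1.$
The hereditary subalgebra generated by $(b - 1 + \eta)_+$ is nonzero,
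is contained in $\ov{b A b},$ and each positive contraction $c$ in it
satisfies $\| b c - c \| \leq \eta.$
Therefore, if $b$ satisfies some of the inequalities in the statement,
then so do all positive contractions in some nonzero hereditary subalgebra
of $\ov{b A b}.$

The first two facts above provide $b$ satisfying all inequalities of
the first kind.
Pass to a hereditary subalgebra as just described,
use the third fact inside it to obtain one inequality of the second kind,
and pass to a hereditary subalgebra again.
After finitely many steps, all the inequalities hold.
\end{proof}

To avoid long estimates, we use the algebra
$A_{\infty} = l^{\infty} (\N, A) / c_0 (\N, A).$
It contains $A$ as the classes of constant sequences,
and we write $\af$ also for the action induced on it.
A {\emph{limit state}} for $H$ is a state on $A_{\infty}$ of the form
$(y_n) \mapsto \lim_{n \to \om} \ph_n (y_n),$
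in which $\om$ is a free ultrafilter and the $\ph_n$ are
$\af |_H$-invariant states on $A.$
Limit states are invariant under $H.$

Strict comparison is used only in the following lemma.

\begin{lem}\label{Seq}
Assume that $A$ has strict comparison.
Let $\af$ be an outer action of $G$ on $A,$ let $H \subset G$ be a subgroup
such that $\ov{\af} |_H$ is ergodic, and let $x \in A$ satisfy $\ta (x) = 0.$
Then there are positive contractions $e_n \in A$ and contractions $a_n \in A,$
with $\ta (1 - e_n) \to 0,$ whose classes $e, a \in A_{\infty}$ satisfy:
\begin{itemize}
\item[(1)] $e x = x e,$ and $\af_g (e) = e$ for all $g \in G.$
\item[(2)] $\ph (e x) = 0$ for every limit state $\ph$ for $H.$
\item[(3)] $(1 - e) a = 0$ and $a^* a (1 - e) = 1 - e.$
\item[(4)] For $y \in A$ and $g, h \in G,$ we have
$\af_g (a)^* y \af_h (a) = 0$ if $g \neq h,$ and
$\af_g (a)^* y \af_g (a) = \ta (y) \af_g (a^* a).$
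\end{itemize}
\end{lem}

\begin{proof}
Choose increasing sequences of finite sets $Y_n \subset A$ and $K_n \subset G,$
such that $\bigcup_n Y_n$ is dense in $A$ and $\bigcup_n K_n = G.$
Let $c_n$ be as in Lemma~\ref{Excise} for $Y_n,$ $K_n,$ and $1 / n.$
Since $\ta$ is faithful, the number
\[
\kappa_n = \ta \big( \big( c_n - 1 + \tfrac{1}{n} \big)_+ \big)
\]
satisfies $0 < \kappa_n \leq 1.$
Let $e_n$ be as in Lemma~\ref{Cutoff} for $K_n$ and $\dt = \kappa_n / (4 n).$
Then $\ta (1 - e_n) \to 0,$ and (1) and~(2) hold.

Choose a continuous function $\chi_n \colon [0, 1] \to [0, 1]$ which is $0$
on $[0, \frac{1}{2 n}]$ and $1$ on $[\frac{1}{n}, 1].$
Set
\[
f_n = \chi_n (1 - e_n) \andeqn
b_n = \big( c_n - f_n - 1 + \tfrac{1}{n} \big)_+.
\]
Then
$\ta (f_n) \leq d_{\ta} (f_n) \leq 2 n \ta (1 - e_n) < \frac{1}{2} \kappa_n.$
For selfadjoint $y \in M,$ the number $\ta (y_+)$ is the maximum of
$\ta (p y)$ over projections $p \in M.$
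Using this and $\| b_n \| \leq 1,$ we get
\[
d_{\ta} (b_n) \geq \ta (b_n) \geq \kappa_n - \ta (f_n)
  > \tfrac{1}{2} \kappa_n > d_{\ta} (f_n).
\]
By strict comparison, there is $a_n \in A$ with
$a_n^* a_n = (f_n - \frac{1}{n})_+$ and $a_n a_n^* \in \ov{b_n A b_n}.$
The range of $a_n$ lies in the spectral subspace of $1 - c_n + f_n$
for $[0, \frac{1}{n}].$
So $a_n^* (1 - c_n + f_n) a_n \leq \frac{1}{n}.$
Since $1 - c_n$ and $f_n$ are positive contractions, it follows that
\[
\| (1 - c_n) a_n \|^2 \leq \tfrac{1}{n} \andeqn
\| f_n a_n \|^2 \leq \tfrac{1}{n}.
\]
Also $\| (1 - f_n) (1 - e_n) \| \leq \frac{1}{n}.$

Let $c, f \in A_{\infty}$ be the classes of $(c_n)$ and $(f_n).$
We have shown that
\[
c a = a, \qquad f a = 0, \qquad a^* a = f, \andeqn f (1 - e) = 1 - e.
\]
This gives~(3).
For $y \in A$ and $g \neq 1,$ the choice of $c_n$ gives
$c y c = \ta (y) c^2$ and $c y \af_g (c) = 0.$
So $a^* y a = \ta (y) a^* a$ and $a^* y \af_g (a) = 0.$
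Now~(4) follows from the invariance of $\ta$ and the formula
$\af_g (a)^* y \af_h (a)
 = \af_g \big( a^* \af_{g^{-1}} (y) \af_{g^{-1} h} (a) \big).$
\end{proof}

\begin{prp}\label{Swap}
Assume that $A$ has strict comparison.
Let $\af$ be an outer action of an amenable group $G$ on $A,$
and let $H \subset G$ be an infinite subgroup such that $\ov{\af} |_H$
is ergodic.
Let $x \in A$ be selfadjoint with $\ta (x) = 0,$
let $K \subset G$ be finite, and let $\ep > 0.$
Then there is a unitary $w \in A$ such that:
\begin{itemize}
\item[(1)] $\| w - 1 \|_2 < \ep.$
\item[(2)] $\| \af_g (w) - w \| < \ep$ for $g \in K.$
\item[(3)] $| w^* x w |_{\af, H} < \ep.$
\end{itemize}
\end{prp}

\begin{proof}
Choose a nonempty finite set $L \subset G$ such that
$| g L \bigtriangleup L | < (\ep / \pi)^2 | L |$ for $g \in K.$
With $e_n$ and $a_n$ as in Lemma~\ref{Seq}, set
\[
t_n = \arccos \big( e_n^{1/2} \big), \qquad
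v_n = | L |^{-1/2} \sum_{h \in L} \af_h (a_n), \andeqn
w_n = \exp (v_n t_n - t_n v_n^*).
\]
Each $w_n$ is unitary.
We show that $w_n$ satisfies the conclusion for all sufficiently large $n.$
For the rest of the proof, $t, v, w \in A_{\infty}$ are the classes of these
sequences.

Since $0 \leq t_n \leq \frac{\pi}{2} (1 - e_n)^{1/2},$ we have
\[
\| w_n - 1 \|_2 \leq 2 \| v_n \| \cdot \| t_n \|_2
  \leq \pi | L |^{1/2} \ta (1 - e_n)^{1/2} \to 0.
\]
This takes care of~(1).

By Lemma~\ref{Seq}(4),
\[
v^* v = \frac{1}{| L |} \sum_{h \in L} \af_h (a^* a), \qquad
v^* x v = 0, \andeqn
\| \af_g (v) - v \|^2 \leq \frac{| g L \bigtriangleup L |}{| L |}.
\]
The element $t$ is invariant and has norm at most $\frac{\pi}{2}.$
Therefore
$\| \af_g (w) - w \| \leq \pi \| \af_g (v) - v \| < \ep$ for $g \in K.$
This takes care of~(2).

Next we compute $w.$
The element $t$ is a continuous function of $1 - e$ which vanishes at zero.
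So Lemma~\ref{Seq}(3) and the invariance of $t$ give
$t v = 0$ and $v^* v t = t.$
Using these two relations, one checks that
\[
w (s) = \cos (s t) + v \sin (s t)
   + \big[ v (\cos (s t) - 1) - \sin (s t) \big] v^*
\]
satisfies $w (0) = 1$ and $w' (s) = (v t - t v^*) w (s)$ for $s \in \R.$
Hence $w = w (1).$
Thus there is $r \in A_{\infty}$ such that
\begin{equation}\label{Eq:w}
w = e^{1/2} + v \sin (t) + r v^*.
\end{equation}

Let $\ph$ be a limit state for $H,$ and let $\xi$ be the cyclic vector in its
Gelfand-Naimark-Segal representation.
We claim that
\begin{equation}\label{Eq:null}
v^* y \xi = 0 \qquad {\mbox{for all $y \in A.$}}
\end{equation}
Since $H$ is infinite, there are $h_1, h_2, \ldots \in H$ such that the sets
$h_j L$ are disjoint.
Set $z_j = \af_{h_j} (y^* v).$
Lemma~\ref{Seq}(4) implies $z_i^* z_j = 0$ for $i \neq j.$
So the positive elements $z_j z_j^*$ are mutually orthogonal,
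and they have norm at most $\| y \|^2.$
For every $m \in \N,$ the invariance of $\ph$ now gives
\[
m \| v^* y \xi \|^2 = \ph \Big( \sum_{j = 1}^m z_j z_j^* \Big)
   \leq \| y \|^2.
\]
The claim follows.

By (\ref{Eq:w}) and~(\ref{Eq:null}), we have
$w \xi = e^{1/2} \xi + v \sin (t) \xi.$
Therefore
\[
\ph (w^* x w) = \ph \big( e^{1/2} x e^{1/2} \big)
 + 2 \, {\mathrm{Re}} \big\langle v^* x e^{1/2} \xi, \, \sin (t) \xi \big\rangle
 + \ph \big( \sin (t) v^* x v \sin (t) \big).
\]
The first term is $\ph (e x) = 0,$ by parts (1) and~(2) of Lemma~\ref{Seq}.
The second term is zero because
$v^* x e^{1/2} \xi = v^* e^{1/2} x \xi = v^* x \xi = 0.$
The third is zero because $v^* x v = 0.$
So $\ph (w^* x w) = 0$ for every limit state $\ph$ for $H.$

For each $n,$ choose an $\af |_H$-invariant state $\ph_n$ on $A$ with
$| \ph_n (w_n^* x w_n) | = | w_n^* x w_n |_{\af, H}.$
We have just shown that these numbers converge to zero along every free
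ultrafilter.
So they converge to zero, and (3) holds for all sufficiently large $n.$
\end{proof}

We now iterate.
The conjugating unitaries will converge in trace norm,
while their coboundaries converge in norm.

\begin{thm}\label{Unif}
Assume that $A$ has strict comparison.
Let $\af$ be an outer action of an amenable group $G$ on $A.$
Let ${\mathcal{H}}$ be a nonempty countable set of infinite subgroups of $G$
such that $\ov{\af} |_H$ is ergodic for every $H \in {\mathcal{H}}.$
Let $K \subset G$ be finite and let $\ep > 0.$
Then there is a unitary $W \in M$ with $\| W - 1 \|_2 < \ep$ such that:
\begin{itemize}
\item[(1)] $u_g = W \ov{\af}_g (W^*)$ is in $A$ for all $g \in G.$
\item[(2)] $\| u_g - 1 \| < \ep$ for $g \in K.$
\item[(3)] $\af^u |_H$ is strictly ergodic for every $H \in {\mathcal{H}}.$
\end{itemize}
\end{thm}

\begin{proof}
Let $X$ be a countable dense subset of the set of selfadjoint contractions
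$x \in A$ with $\ta (x) = 0.$
Choose a sequence $(H_n, x_n)_{n \geq 1}$ in ${\mathcal{H}} \times X$
in which every pair occurs infinitely often.
Set $\ep_n = 2^{-n} \ep,$ and write $G = \{ g_1, g_2, \ldots \}.$

We construct unitaries $W_n \in A,$ starting with $W_0 = 1,$
and nonempty finite sets $F_n \subset H_n$ for $n \geq 1.$
Write
\[
u^{(n)}_g = W_n \af_g (W_n^*) \andeqn
\af^{(n)}_g = \Ad (W_n) \circ \af_g \circ \Ad (W_n^*).
\]
Given $W_{n - 1}$ and $F_1, \ldots, F_{n - 1},$ set
\[
K_n = K \cup \{ g_1, \ldots, g_n \} \cup F_1 \cup \cdots \cup F_{n - 1}.
\]
The action $\af^{(n - 1)}$ is conjugate to $\af.$
So we may apply Proposition~\ref{Swap} to it, with $H_n,$ $x_n,$ $K_n,$
and $\ep_n.$
Let $w_n$ be the resulting unitary, and set $W_n = w_n W_{n - 1}.$
Then $\| W_n - W_{n - 1} \|_2 < \ep_n.$
Since $u_g^{(n)} = w_n \af^{(n - 1)}_g (w_n^*) u_g^{(n - 1)},$ we also have
\[
\big\| u_g^{(n)} - u_g^{(n - 1)} \big\| < \ep_n
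\qquad {\mbox{for $g \in K_n.$}}
\]
A state $\ph$ is invariant under $\af^{(n)} |_{H_n}$ exactly when
$\ph \circ \Ad (w_n)$ is invariant under $\af^{(n - 1)} |_{H_n}.$
Therefore
\[
| x_n |_{\af^{(n)}, H_n} = | w_n^* x_n w_n |_{\af^{(n - 1)}, H_n} < \ep_n.
\]
Use Lemma~\ref{Avg} to choose $F_n \subset H_n$ with
$\big\| E^{\af^{(n)}}_{F_n} (x_n) \big\| < \ep_n.$
This completes the construction.

The sequence $(W_n)$ converges in $\| \cdot \|_2$ to a unitary $W \in M$
with $\| W - 1 \|_2 < \ep.$
For each $g \in G,$ the sequence $\big( u_g^{(n)} \big)$ converges in norm
to a unitary in $A,$ and it converges in $\| \cdot \|_2$ to
$u_g = W \ov{\af}_g (W^*).$
This gives (1) and~(2).
For $g \in F_n$ we have $\big\| u_g - u_g^{(n)} \big\| \leq \ep_n,$ so
\[
| x_n |_{\af^u, H_n} \leq \big\| E^{\af^u}_{F_n} (x_n) \big\|
 \leq \big\| E^{\af^{(n)}}_{F_n} (x_n) \big\| + 2 \ep_n < 3 \ep_n.
\]
It follows that $| x |_{\af^u, H} = 0$ for all $H \in {\mathcal{H}}$
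and $x \in X.$
Thus every $\af^u |_H$-invariant state vanishes on the kernel of $\ta,$
and is equal to $\ta.$
\end{proof}

\section{Cocycles in the trace representation}\label{Sec:Coc}

We keep the assumptions on $A,$ $\ta,$ and $M$ made at the beginning of
Section~\ref{Sec:Sing}.
The following is the result from von Neumann algebra theory which we need.
For $N = R,$ the only case used in Section~\ref{Sec:App},
it is due to Ocneanu (Proposition~7.2 of~\cite{Oc}).
The general case is due to Popa, Shlyakhtenko, and Vaes
(Theorem~5.1 of~\cite{PSV}).

\begin{thm}\label{Vanish}
Let $\bt$ be an outer action of an amenable group $G$ on a II$_1$ factor $N$
with separable predual, and let $v$ be a $\bt$-cocycle.
Then for every finite set $L \subset G$ and every $\dt > 0,$
there is a unitary $z \in N$ such that
$\| v_g - z \bt_g (z^*) \|_2 < \dt$ for all $g \in L.$
\end{thm}

In the next lemma, it is important that $L$ and $\dt$ do not depend on
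the action.

\begin{lem}\label{NormLift}
Let $G$ be amenable, let $K \subset G$ be finite, and let $\ep > 0.$
Then there are a finite set $L \subset G$ and $\dt > 0$ with the following
property.
Whenever $\gm$ is an action of $G$ on $A,$ and $z \in M$ is a unitary with
$\| \ov{\gm}_g (z) - z \|_2 < \dt$ for $g \in L,$
there is a unitary $w \in A$ such that $\| w - z \|_2 < \ep$ and
$\| \gm_g (w) - w \| < \ep$ for $g \in K.$
\end{lem}

\begin{proof}
Choose $m \in \N$ with $2 m^{-1/2} < \frac{1}{3} \ep,$
and partition $S^1$ into $m$ arcs $I_1, \ldots, I_m$ of equal length.
Choose continuous functions $f_j \colon S^1 \to [- 2 \pi, 2 \pi]$ such that
$\exp (i f_j (\zt)) = \zt$ for $\zt \not\in I_j.$
By uniform approximation with Laurent polynomials, there is $\dt > 0$ such that
unitaries $z, z' \in M$ with $\| z - z' \|_2 < \dt$ satisfy
$\| f_j (z) - f_j (z') \|_2 < \frac{1}{3} \ep$ for all $j.$
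Choose a nonempty finite set $L \subset G$ with
$2 \pi | g L \bigtriangleup L | < \ep | L |$ for $g \in K.$

Let $\gm$ and $z$ be as in the statement.
There is $j$ such that the spectral projection of $z$ for $I_j$
has trace at most $1 / m.$
Set $h = f_j (z).$
Then $\| \exp (i h) - z \|_2 < \frac{1}{3} \ep,$ and
$\| \ov{\gm}_g (h) - h \|_2 < \frac{1}{3} \ep$ for $g \in L.$
By the Kaplansky Density Theorem, there is a selfadjoint $b_0 \in A$ with
$\| b_0 \| \leq 2 \pi$ and $\| b_0 - h \|_2 < \frac{1}{3} \ep.$
Set $b = E_L^{\gm} (b_0)$ and $w = \exp (i b).$
Then
\[
\| w - z \|_2 \leq \| b - h \|_2 + \| \exp (i h) - z \|_2
   < \tfrac{2}{3} \ep + \tfrac{1}{3} \ep = \ep,
\]
and for $g \in K$ we have
$\| \gm_g (w) - w \| \leq \| \gm_g (b) - b \| < \ep.$
\end{proof}

\begin{thm}\label{Lift}
Let $\af$ be a strongly outer action of an amenable group $G$ on $A,$
and let $v$ be an $\ov{\af}$-cocycle in $M.$
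Let $K \subset G$ be finite and let $\ep > 0.$
Then there is a unitary $Z \in M$ such that $u_g = Z v_g \ov{\af}_g (Z^*)$
is in $A$ for all $g \in G,$ and such that $\| u_g - 1 \| < \ep$
for $g \in K.$
\end{thm}

\begin{proof}
Choose finite sets $K \subset K_1 \subset K_2 \subset \cdots$ with union $G,$
and set $\ep_n = 2^{-n} \ep.$
Let $L_n$ and $\dt_n$ be as in Lemma~\ref{NormLift} for $K_n$ and $\ep_n.$
We may assume that $K_n \subset L_n$ and $\dt_n \leq \ep_n.$
We construct unitaries $W_n \in A$ and $Z_n \in M,$ for $n \geq 0,$
such that the cocycles
\[
u_g^{(n)} = W_n \af_g (W_n^*) \andeqn
v_g^{(n)} = Z_n v_g \ov{\af}_g (Z_n^*)
\]
satisfy:
\begin{itemize}
\item[(1)] $\big\| u_g^{(n)} - v_g^{(n)} \big\|_2 < \dt_{n + 1}$
for $g \in L_{n + 1}$ and $n \geq 0.$
\item[(2)] $\big\| u_g^{(n)} - u_g^{(n - 1)} \big\| < \ep_n$
for $g \in K_n$ and $n \geq 1.$
\item[(3)] $\| Z_n - Z_{n - 1} \|_2 < \ep_n$ for $n \geq 1.$
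\end{itemize}
Take $W_0 = 1,$ and use Theorem~\ref{Vanish} to find $Z_0.$

Suppose that $W_{n - 1}$ and $Z_{n - 1}$ have been found.
Apply Theorem~\ref{Vanish} to $v^{(n - 1)},$ and multiply the resulting unitary
on the right by $W_{n - 1}^*.$
This gives a unitary $z \in M$ for which the numbers
\[
\eta_g = \big\| z u_g^{(n - 1)} \ov{\af}_g (z^*) - v_g^{(n - 1)} \big\|_2,
\qquad g \in L_n \cup L_{n + 1},
\]
are as small as we like.
By~(1) for $n - 1,$ we can arrange that $\eta_g < \dt_{n + 1}$
for $g \in L_{n + 1},$ and that
$\eta_g + \big\| u_g^{(n - 1)} - v_g^{(n - 1)} \big\|_2 < \dt_n$
for $g \in L_n.$
Let $\gm$ be the perturbation of $\af$ by $u^{(n - 1)}.$
For $g \in L_n,$ we get
\[
\| \ov{\gm}_g (z) - z \|_2
 = \big\| u_g^{(n - 1)} - z u_g^{(n - 1)} \ov{\af}_g (z^*) \big\|_2 < \dt_n.
\]
So there is a unitary $w \in A$ with $\| w - z \|_2 < \ep_n$ and
$\| \gm_g (w) - w \| < \ep_n$ for $g \in K_n.$
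Set $W_n = w W_{n - 1}$ and $Z_n = w z^* Z_{n - 1}.$
The left hand sides of (1), (2), and~(3) are then equal to $\eta_g,$
$\| \gm_g (w) - w \|,$ and $\| w - z \|_2.$
This completes the construction.

By~(3), the sequence $(Z_n)$ converges in $\| \cdot \|_2$ to a unitary
$Z \in M.$
By~(2), each sequence $\big( u_g^{(n)} \big)$ converges in norm to a unitary
$u_g \in A,$ and $\| u_g - 1 \| < \ep$ for $g \in K.$
By~(1), we have $u_g = Z v_g \ov{\af}_g (Z^*)$ for all $g \in G.$
\end{proof}

Here is the main result, with all its hypotheses.

\begin{thm}\label{Main}
Let $A$ be an infinite dimensional simple separable unital C*-algebra
with a unique tracial state and strict comparison.
Let $\af$ be a strongly outer action on $A$ of a countably infinite
amenable group $G.$
Let $\bt$ be an action of $G$ on a von Neumann algebra.
Then the following are equivalent:
\begin{itemize}
\item[(1)] $\bt$ is ergodic and is cocycle conjugate to $\ov{\af}.$
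\item[(2)] There is an $\af$-cocycle $u$ in $A$ such that $\af^u$ is
strictly ergodic and the weak extension of $\af^u$ is conjugate to $\bt.$
\end{itemize}
When these conditions hold, we can require in~(2) that $\| u_g - 1 \| < \ep$
for a given $\ep > 0$ and all $g$ in a given finite set $K \subset G.$
We can also require that $\af^u |_H$ be strictly ergodic for all $H$
in a given countable set of infinite subgroups on which $\bt$ is ergodic.
\end{thm}

\begin{proof}
That (2) implies~(1) follows from the remarks after Definition~\ref{DfnSE}.

Assume~(1).
Then $\bt$ is conjugate to $\ov{\af}^{\, v}$ for some $\ov{\af}$-cocycle $v.$
Theorem~\ref{Lift} provides an $\af$-cocycle $u'$ in $A,$
with $\| u_g' - 1 \| < \frac{1}{2} \ep$ for $g \in K,$
such that the weak extension of $\gm = \af^{u'}$ has the form
$\Ad (Z) \circ \ov{\af}^{\, v} \circ \Ad (Z^*).$
So $\ov{\gm}$ is conjugate to $\bt.$
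The action $\gm$ is outer.
Apply Theorem~\ref{Unif} to it, with $\frac{1}{2} \ep$ in place of $\ep,$
and with ${\mathcal{H}}$ consisting of $G$ and the given subgroups.
Call the resulting unitary $W$ and the resulting $\gm$-cocycle $u''.$
Then $u_g = u_g'' u_g'$ is an $\af$-cocycle with $\| u_g - 1 \| < \ep$
for $g \in K,$ and $\af^u = \gm^{u''}.$
This action is strictly ergodic on every $H \in {\mathcal{H}},$
and its weak extension is $\Ad (W) \circ \ov{\gm} \circ \Ad (W^*).$
\end{proof}

\section{The tracial Rokhlin property and Furstenberg
  transformations}\label{Sec:App}

Any two outer actions of an amenable group on the hyperfinite II$_1$
factor $R$ are cocycle conjugate.
(This is proved in~\cite{Cn1} for $\Z$ and in~\cite{Oc} in general.)
We combine this with Theorem~\ref{Main}.
Let ${\mathcal{Z}}$ be the Jiang-Su algebra~\cite{JS}.

\begin{cor}\label{Nuclear}
Let $A$ be a simple separable unital nuclear C*-algebra with a unique tracial
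state such that $A \otimes {\mathcal{Z}} \cong A.$
Let $\bt$ be an ergodic outer action on $R$ of a countably infinite amenable
group $G.$
Then there is a strictly ergodic action of $G$ on $A$ whose weak extension
is conjugate to $\bt.$
There is such an action in every cocycle conjugacy class of strongly outer
actions of $G$ on $A.$
\end{cor}

\begin{proof}
The algebra $A$ has strict comparison by Corollary~4.6 of~\cite{Rr2},
and $\pi_{\ta} (A)'' \cong R$ by~\cite{Cn2}.
So the second statement follows from Theorem~\ref{Main}.
For the first, we need one strongly outer action.
We have $A \cong A \otimes \bigotimes_G {\mathcal{Z}}$ by~\cite{JS}.
Let $G$ act trivially on the first factor and by shifting the others.
Fix a nonzero element of ${\mathcal{Z}}$ with trace zero.
Its copies in infinitely many distinct tensor factors form a central sequence,
whose terms are moved a fixed positive distance in trace norm by each
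$g \neq 1.$
So this action is strongly outer.
\end{proof}

The corollary applies to ${\mathcal{Z}}$ itself, to the infinite dimensional
UHF algebras, and to the irrational rotation algebras.

For single automorphisms, the outerness of $\bt$ is automatic.
This is well known, but the proof is short.

\begin{lem}\label{Aper}
Let $\bt$ be an ergodic automorphism of a II$_1$ factor.
Then $\bt^n$ is outer for all $n > 0.$
\end{lem}

\begin{proof}
Suppose $\bt^n = \Ad (v).$
Then $\bt (v)$ also implements $\bt^n,$ so $\bt (v) = \ld v$ for a scalar $\ld.$
{}From $\bt^n (v) = v$ we get $\ld^n = 1.$
Thus $v^n$ is fixed, and hence is a scalar.
With $m = n^2,$ it follows that $\bt^m = \id.$
For any projection $p,$ the element $\sum_{j = 0}^{m - 1} \bt^j (p)$ is fixed,
and so is equal to $m \ta (p) \cdot 1.$
Since it dominates $p,$ every nonzero projection has trace at least $1 / m.$
This is impossible in a II$_1$ factor.
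\end{proof}

The next theorem adds three conditions to the list in Theorem~2.18
of~\cite{OP}.
The algebra need not be nuclear.

\begin{thm}\label{TRP}
Let $A$ be an infinite dimensional simple separable unital C*-algebra with
tracial rank zero and a unique tracial state, and let $\af \in \Aut (A).$
Then the following are equivalent:
\begin{itemize}
\item[(1)] $\af$ has the tracial Rokhlin property.
\item[(2)] $\Ad (w) \circ \af$ is strictly ergodic for some unitary $w \in A.$
\item[(3)] The unitaries $w$ as in~(2) form a dense $G_{\dt}$-set in the
unitary group of $A.$
\item[(4)] For every ergodic $\bt \in \Aut (R),$ the unitaries $w$ as in~(2)
for which the weak extension of $\Ad (w) \circ \af$ is conjugate to $\bt$
are dense in the unitary group of $A.$
\end{itemize}
\end{thm}

\begin{proof}
We have $\pi_{\ta} (A)'' \cong R$ by Lemma~2.16 of~\cite{OP},
and (1) is equivalent to strong outerness of the action of $\Z$
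by Theorem~2.17 of~\cite{OP}.
By Theorem~3.4 of~\cite{LnTAF} and Theorems~5.8 and~6.8 of~\cite{LnTTR},
$A$ has real rank zero and its projections are compared by $\ta.$
This implies strict comparison.
Indeed, if $d_{\ta} (a) < d_{\ta} (b),$ then $\ov{b A b}$ contains a projection
$q$ with $\ta (q) > d_{\ta} (a).$
Every projection in $\ov{a A a}$ is subequivalent to $q,$
and $\ov{a A a}$ has an approximate identity of projections.

Assume~(1), and let $w_0 \in A$ be unitary.
Then $\Ad (w_0) \circ \af$ is strongly outer.
By Lemma~\ref{Aper}, its weak extension is cocycle conjugate to any given
ergodic $\bt \in \Aut (R).$
So Theorem~\ref{Main} gives unitaries as in~(4) arbitrarily close to $w_0.$
This proves~(4).

Condition~(4) gives the density in~(3), since $R$ has ergodic automorphisms.
Let $X$ be as in the proof of Theorem~\ref{Unif}.
By Lemma~\ref{Avg}, the set in~(3) is
\[
\bigcap_{x \in X} \, \bigcap_{m = 1}^{\infty} \, \bigcup_{n = 1}^{\infty}
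 \Big\{ w \colon
 \Big\| \frac{1}{n} \sum_{j = 0}^{n - 1} (\Ad (w) \circ \af)^j (x) \Big\|
   < \frac{1}{m} \Big\},
\]
which is a $G_{\dt}$-set.
Clearly (3) implies~(2).
If (2) holds, then $\Ad (w) \circ \ov{\af}$ is ergodic,
and so its nonzero powers are outer by Lemma~\ref{Aper}.
The same is then true of $\ov{\af},$ which gives~(1).
\end{proof}

Let $u$ and $v$ be the generators of $A_{\te},$
with $v u = e^{2 \pi i \te} u v.$
For $\gm \in \R,$ $d \in \Z,$ and $f \colon S^1 \to \R$ continuous,
the Furstenberg transformation $\af_{\te, \gm, d, f}$ of~\cite{OP}
sends $u$ to $e^{2 \pi i \gm} u$ and $v$ to $\exp (2 \pi i f (u)) u^d v.$

\begin{cor}\label{Furst}
Suppose that $1, \te, \gm$ are linearly independent over $\Q.$
Let $\bt$ be an ergodic automorphism of $R,$ and let $\ep > 0.$
Then there is a unitary $w \in A_{\te}$ with $\| w - 1 \| < \ep$ such that
$\Ad (w) \circ \af_{\te, \gm, d, f}$ is strictly ergodic and has weak extension
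conjugate to $\bt.$
\end{cor}

\begin{proof}
By Theorem~3.3 of~\cite{OP} and its proof, $A_{\te}$ and
$\af_{\te, \gm, d, f}$ satisfy the hypotheses and Condition~(1) of
Theorem~\ref{TRP}.
\end{proof}

For example, $\bt$ can be any of the Bernoulli shifts of~\cite{CS}.
So every number in $(0, \infty)$ is the Connes-St{\o}rmer entropy of
the weak extensions of strictly ergodic automorphisms of $A_{\te}$
which are arbitrarily close to $\af_{\te, \gm, d, f}$ in norm.

Since inner perturbation does not change the crossed product,
all these systems can be found inside one C*-algebra.
The next corollary applies to the crossed products by the automorphisms in
Corollary~\ref{Furst}.
By Propositions~4.1 and~4.4 of~\cite{OP}, it also applies to the simple
quotients $A_{\te}^{5, 3}$ and $A_{\te}^{5, 6}$ of C*-algebras of nilpotent
groups.

\begin{cor}\label{Ext}
Let $A$ and $\af$ satisfy the equivalent conditions of Theorem~\ref{TRP},
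and let $C = C^* (\Z, A, \af),$ with its canonical tracial state $\sigma.$
For every ergodic $\bt \in \Aut (R),$ there is a unitary $s \in C$ such that:
\begin{itemize}
\item[(1)] Every pure state of $C^* (s)$ has a unique extension to a state
on $C.$
\item[(2)] There is an isomorphism of $\pi_{\sigma} (C)''$ with
$R \rtimes_{\bt} \Z$ which sends $s$ to the canonical unitary implementing $\bt.$
\end{itemize}
\end{cor}

\begin{proof}
Let $w$ be as in Theorem~\ref{TRP}(4), let $s_0 \in C$ be the canonical unitary,
and set $s = w s_0.$
Then $C$ is the crossed product by $\Ad (w) \circ \af,$ with canonical unitary $s$
and with the same canonical tracial state.
This gives~(2).
Let $\ps$ be a state on $C$ with $\ps (s) = \ld \in S^1.$
Then $s$ is in the multiplicative domain of $\ps.$
So $\ps |_A$ is invariant under $\Ad (w) \circ \af,$ and is equal to $\ta.$
Therefore $\ps (a s^n) = \ta (a) \ld^n$ for $a \in A$ and $n \in \Z,$
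which determines $\ps.$
\end{proof}

\section{An algebra without strict comparison}\label{Sec:Fail}

We show that Theorem~\ref{Main} fails without strict comparison,
even for $G = \Z$ and for a nuclear algebra.
The algebra is of the kind introduced by Villadsen in~\cite{Vl};
compare~\cite{DHTW}.

\begin{thm}\label{Fail}
There are an infinite dimensional simple separable unital AH algebra $A$
with a unique tracial state, and a strongly outer action $\af$ of $\Z$ on $A,$
such that no cocycle perturbation of $\af$ is strictly ergodic.
\end{thm}

\begin{proof}
We write $\zt$ for the tautological line bundle on a complex projective space,
and for its pullbacks.
We define compact manifolds $X_n,$ Hermitian vector bundles $V_n$ over $X_n$
of rank $r_n,$ and points $x_n \in X_n.$
Set $X_1 = \C P^1$ and $V_1 = \C \oplus \zt,$ the first summand being the trivial
line bundle.
Given $X_n,$ $V_n,$ and $x_n,$ set
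\[
X_{n + 1} = X_n \times \C P^{2 r_n} \andeqn
V_{n + 1} = \pi_n^* V_n \oplus \big( V_n (x_n) \otimes \C^2 \otimes \zt \big).
\]
Here $\pi_n \colon X_{n + 1} \to X_n$ is the projection,
$V_n (x_n)$ is the fiber at $x_n,$ and $\zt$ comes from the second factor.
Thus $r_{n + 1} = 3 r_n.$
Choose the points so that, for each $k,$ the images in $X_k$ of the $x_n$ with
$n \geq k$ are dense.
Let $A_n$ be the algebra of continuous endomorphisms of $V_n,$
and include $A_n$ in $A_{n + 1}$ by
\[
a \mapsto \pi_n^* a \oplus \big( a (x_n) \otimes 1 \otimes 1 \big).
\]
Let $A$ be the direct limit.

A nonzero element of $A_k$ has an image in some $A_n$ which is nonzero at $x_n.$
Its image in $A_{n + 1}$ then vanishes nowhere, and so is full.
Therefore $A$ is simple.
The tracial states of $A_n$ correspond to the probability measures on $X_n,$
and restriction from $A_{n + 1}$ to $A_n$ is given by
$\mu \mapsto \frac{1}{3} (\pi_n)_* \mu + \frac{2}{3} \dt_{x_n}.$
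This map divides norm distances by at least~$3.$
So $A$ has a unique tracial state $\ta.$

Fix $\ld \in S^1$ which is not a root of unity.
Using the standard matrix units of $M_2,$ define elements of $A_{n + 1}$ by
\[
s_{n + 1} = 1 \oplus \big( 1 \otimes (e_{1, 1} + \ld e_{2, 2}) \otimes 1 \big)
\andeqn
y_{n + 1} = 0 \oplus (1 \otimes e_{2, 1} \otimes 1).
\]
Both commute with $A_n.$
So there is $\af \in \Aut (A)$ which agrees with $\Ad (s_2 s_3 \cdots s_n)$
on $A_n$ for every $n \geq 2.$
We have $\af (y_n) = \ld y_n$ and $\| y_n \|_2^2 = \frac{1}{3}.$
Also $\| z y_n z^* - y_n \|_2 \to 0$ for every unitary $z \in \pi_{\ta} (A)''.$
Hence $\ov{\af}^{\, k}$ is outer for all $k \neq 0.$

Let $p \in A_1$ be the projection onto the trivial summand of $V_1.$
Then $\ta (p) = \frac{1}{2}.$
We claim that for every unitary $u \in A$ and every $m \geq 1,$
\begin{equation}\label{Eq:norm}
\Big\| \frac{1}{m} \sum_{j = 0}^{m - 1} (\Ad (u) \circ \af)^j (p) \Big\| = 1.
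\end{equation}
The left hand side is continuous in $u,$ so we may assume that $u \in A_n$
for some $n \geq 2.$
Then $\Ad (u) \circ \af$ agrees on $A_n$ with $\Ad (w),$
where $w = u s_2 s_3 \cdots s_n \in A_n.$

Let $\xi$ be the unit section of $V_n$ obtained by pulling back the constant
section of the trivial summand of $V_1.$
Then $p \xi = \xi.$
The orthogonal complement $\xi^{\perp}$ is the direct sum,
over the factors $\C P^l$ of $X_n,$ of $l$ copies of the tautological bundle
of that factor.
Its Euler class is a generator of the top cohomology group of $X_n,$
so every continuous section of $\xi^{\perp}$ has a zero.
Apply this to the component of $w \xi$ in $\xi^{\perp}.$
We obtain $x \in X_n$ such that $\xi (x)$ is an eigenvector of $w (x).$
The corresponding vector state on $A_n$ is invariant under $\Ad (w)$
and has the value $1$ at $p.$
This proves~(\ref{Eq:norm}).

By Lemma~\ref{Avg}, the automorphism $\Ad (u) \circ \af$ has an invariant state
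$\ph$ with $\ph (p) = 1.$
Since $\ph \neq \ta,$ it is not strictly ergodic.
\end{proof}

\end{document}
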